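\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\title[A short proof of the metric implicit function theorem]{A short proof of the implicit function theorem for Lipschitz mappings into metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
Haj{\l}asz and Zimmerman showed that a Lipschitz map $f:\R^{n+m}\supset A\to X$ into a metric space, with positive upper $n$-density on a set of positive measure, becomes a coordinate projection on a set of positive measure after a $C^1$ change of variables and composition with a Lipschitz map $X\to\R^n$. We give a short proof that needs only textbook facts about real valued functions. It uses neither an embedding into $\ell^\infty$ nor metric differentiability. We choose a maximal family of distance functions with independent gradients and work at one Lebesgue point of the projection onto their span.
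\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ map $\R^{n+m}\to\R^n$ whose derivative is onto is, in suitable local coordinates, a projection. Azzam and Schul \cite{AS} found a quantitative counterpart of this fact for Lipschitz maps with values in a metric space $(X,d)$. Haj{\l}asz and Zimmerman \cite{HZ} then found a qualitative one under a weaker hypothesis. It is expressed through the \emph{upper $n$-density} of a map $f:\R^{n+m}\supset A\to X$,
$$
\Theta^{*n}(f,x)=\limsup_{r\to0}\frac{\Hd^n_\infty(f(A\cap B(x,r)))}{\omega_nr^n}.
$$
The \emph{Hausdorff content} $\Hd^n_\infty(Y)$ in this formula is the infimum of the sums $\omega_n\sum_i(\frac12\diam Y_i)^n$ over countable covers $\{Y_i\}$ of $Y$, and $\omega_n$ is the measure of the unit ball of $\R^n$. The purpose of this note is to give a simple proof of their theorem.

\begin{theorem}[Metric IFT; {\cite[Theorem~1.1]{HZ}}]
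\label{main}
Let $f:A\to X$ be a Lipschitz map from a measurable set $A\subset\R^{n+m}$ to an arbitrary metric space. Assume that $\Theta^{*n}(f,\cdot)>0$ on a measurable set $E\subset A$ with $|E|>0$. Then:
\begin{itemize}
\item[(A)] $\Hd^n(f(A))>0$.
\item[(B)] One can find a set $K\subset E$ with $|K|>0$, a bi-Lipschitz $C^1$-diffeomorphism $G$ of an open set $U\supset K$ onto an open subset of $\R^{n+m}$, and a $\sqrt n$-Lipschitz map $\pi:X\to\R^n$, for which $F=f\circ G^{-1}:G(K)\to X$ satisfies
$$
\pi(F(x,y))=x\quad\text{whenever }(x,y)\in G(K)\subset\R^n\times\R^m.
$$
\item[(C)] If $(x,y)\in G(K)$, the fiber $F^{-1}(F(x,y))$ lies in $\{x\}\times\R^m$.
\item[(D)] $F$ is bi-Lipschitz on every slice $(\R^n\times\{y\})\cap G(K)$, $y\in\R^m$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{extras}
We also recover the refinements in \cite[Remarks~1.2, 1.3 and~1.5]{HZ}. The map $\pi$ is $1$-Lipschitz for the maximum norm $\|\cdot\|_\infty$ on $\R^n$, and
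\begin{equation}
\label{lower}
\|x-x'\|_\infty\le d(F(x,y),F(x',y'))\quad\text{for }(x,y),(x',y')\in G(K).
\end{equation}
Moreover, countably many disjoint sets $K$, each with its own $G$ and $\pi$, cover almost all of $\{x\in A:\Theta^{*n}(f,x)>0\}$.
\end{remark}

The difficulty in the theorem is to pass from positive density to $n$ Lipschitz functions on $X$ whose compositions with $f$ have independent gradients. In \cite{HZ} this is done in $\ell^\infty$, by a change of variables and a slicing argument due to Haj{\l}asz and Malekzadeh \cite{HM}. Esmayli and Haj{\l}asz \cite[Section~3]{EH} later obtained this step more quickly from Kirchheim's theorem on strong metric differentiability \cite{Kir}. The recent account of metric implicit function theorems by Esmayli, Goldstein and Haj{\l}asz \cite[Section~5]{EGH} is also built on the metric derivative.

Our argument is more direct. We take as many functions $d(f(\cdot),p)$ as possible with independent gradients on a set of positive measure, and let $P$ be the orthogonal projection onto the span of these gradients. By maximality, the single matrix valued function $P$ controls the gradient of \emph{every} function $d(f(\cdot),p)$. Near a Lebesgue point $x$ of $P$, the mean value theorem then shows that $f$ is almost constant along $\ker P(x)$. This is incompatible with positive density if $\rank P(x)<n$.

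Section~\ref{prelim} states the classical facts that we use, and Section~\ref{proof} contains the whole proof. In Section~\ref{compare} we compare it with the earlier proofs and say which ideas are borrowed.

Throughout, $n\ge1$ and $m\ge0$ are integers and $k=n+m$. We write $|S|$ for Lebesgue measure, $\Hd^n$ for Hausdorff measure, $\fint_B$ for the average over a ball $B$, and $\|\cdot\|$ for the operator norm of a matrix.

\section{Preliminaries}
\label{prelim}

Besides calculus, including the inverse function theorem, we use three standard results. They can be found in Sections~1.7.1, 3.1.2 and~6.6.1 of \cite{EG}, respectively.

\begin{lemma}[Lebesgue]
\label{leb}
If $P:\R^k\to\R^N$ is bounded and measurable, then almost every $x$ is a Lebesgue point of $P$, that is, $\fint_{B(x,r)}|P(z)-P(x)|\,dz\to0$ as $r\to0$.
\end{lemma}

\begin{lemma}[Rademacher]
\label{rad}
An $L$-Lipschitz function $u:\R^k\to\R$ is differentiable almost everywhere. Its gradient is measurable and $|\nabla u|\le L$.
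\end{lemma}

\begin{lemma}[Federer, Whitney]
\label{fed}
For every Lipschitz function $u:\R^k\to\R$ and every $\eps>0$, some $g\in C^1(\R^k)$ satisfies $g=u$ and $\nabla g=\nabla u$ outside a set of measure less than $\eps$.
\end{lemma}

\section{Proof of Theorem~\ref{main}}
\label{proof}

Let $L$ be a Lipschitz constant of $f$. For $p\in X$, McShane's formula
$$
u_p(z)=\inf_{a\in A}\big(d(f(a),p)+L|z-a|\big)
$$
defines an $L$-Lipschitz function on $\R^k$ that equals $d(f(\cdot),p)$ on $A$.

\begin{lemma}
\label{key}
There are points $p_1,\dots,p_n\in X$ such that $\nabla u_{p_1},\dots,\nabla u_{p_n}$ exist and are linearly independent at every point of a set $S\subset E$ with $|S|>0$.
\end{lemma}

\begin{proof}
Let $j\le n$ be the largest integer for which some $j$ gradients $\nabla u_{p_1},\dots,\nabla u_{p_j}$ exist and are independent on a measurable set $S\subset E$ with $|S|>0$. (We allow $j=0$, with $S=E$.) Suppose that $j<n$.

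For $z\in S$ let $P(z)$ be the orthogonal projection of $\R^k$ onto the span of these $j$ gradients at $z$, and for $z\notin S$ let $P(z)$ be the identity. Then $P$ is bounded, and it is measurable because on $S$ it is a continuous function of the gradients. For each $p\in X$ we have $P\nabla u_p=\nabla u_p$ almost everywhere, since otherwise $p$ could be added to $p_1,\dots,p_j$. As $P(z)$ is symmetric, it follows that for each $p\in X$ and $v\in\R^k$,
\begin{equation}
\label{grad}
\nabla u_p(z)\cdot v=\nabla u_p(z)\cdot P(z)v\le L|P(z)v|\quad\text{for a.e. }z\in\R^k.
\end{equation}

Fix a Lebesgue point $x\in S$ of $P$ and an integer $M\ge1$. If $r>0$ is small enough, then for all $y\in B(x,r)$,
\begin{equation}
\label{osc}
\fint_{B(y,r/M)}\|P(z)-P(x)\|\,dz\le(2M)^k\fint_{B(x,2r)}\|P(z)-P(x)\|\,dz\le\frac1M.
\end{equation}
We claim that for such $r$,
\begin{equation}
\label{flat}
d(f(a),f(b))\le L|P(x)(b-a)|+\frac{4Lr}{M}\quad\text{for all }a,b\in A\cap B(x,r).
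\end{equation}
To see this, take $u=u_{f(a)}$, so that $d(f(a),f(b))=u(b)-u(a)$, and let $w(y)=\fint_{B(y,r/M)}u$. Dominated convergence of difference quotients shows that $w$ is $C^1$, with $\nabla w(y)=\fint_{B(y,r/M)}\nabla u$. By the mean value theorem, \eqref{grad} and \eqref{osc}, for some $y$ on the segment $[a,b]$ we have
\begin{align*}
w(b)-w(a)&=\fint_{B(y,r/M)}\nabla u(z)\cdot(b-a)\,dz\\
&\le L\fint_{B(y,r/M)}|P(z)(b-a)|\,dz\le L|P(x)(b-a)|+\frac{2Lr}{M}.
\end{align*}
Since $|u-w|\le Lr/M$ everywhere, \eqref{flat} follows.

The projection $P(x)$ maps $B(x,r)$ into a $j$-dimensional cube of side $2r$ (a point, if $j=0$). Cut this cube into $M^j$ cubes of diameter $2\sqrt j\,r/M$. Their preimages under $P(x)$ cut $A\cap B(x,r)$ into $M^j$ pieces, and by \eqref{flat} the image of each piece under $f$ has diameter at most $2(\sqrt j+2)Lr/M$. This holds for all small $r$, so
$$
\Theta^{*n}(f,x)\le(\sqrt j+2)^nL^nM^{j-n}.
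$$
Letting $M\to\infty$ gives $\Theta^{*n}(f,x)=0$, although $x\in E$. Hence $j=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $p_1,\dots,p_n$ and $S$ from Lemma~\ref{key} and put
$$
\pi(q)=(d(q,p_1),\dots,d(q,p_n)),\qquad q\in X.
$$
This map is $1$-Lipschitz for the maximum norm, hence $\sqrt n$-Lipschitz for the Euclidean norm. Lemma~\ref{fed}, applied to each $u_{p_i}$ with $\eps<|S|/n$, gives $g\in C^1(\R^k,\R^n)$ and a set $S'\subset S$ of positive measure on which $g=\pi\circ f$ and $\rank Dg=n$.

Let $x_0\in S'$ be a density point of $S'$. Choose a linear map $\Lambda:\R^k\to\R^m$ that is injective on the $m$-dimensional space $\ker Dg(x_0)$, and set $G=(g,\Lambda)$. Then $DG(x_0)$ is invertible, so $G$ is a bi-Lipschitz $C^1$-diffeomorphism on a small ball $U$ about $x_0$. The set $K=S'\cap U$ has positive measure, and on $K$ the first $n$ components of $G$ equal $\pi\circ f$. This is (B).

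Inequality \eqref{lower} follows from (B), because $\pi$ is $1$-Lipschitz for the maximum norm. It gives (C), and it gives (D) because $F$ is Lipschitz. Finally, $G(K)$ has positive measure and lies in $\pi(f(A))\times\R^m$. Therefore $0<\Hd^n(\pi(f(A)))\le n^{n/2}\Hd^n(f(A))$, which is (A).
\end{proof}

\begin{remark}
Of the claims in Remark~\ref{extras}, only the last is left. Let $Q_i(x)$ be the concentric triple of the half-open dyadic cube of side $2^{-i}$ that contains $x$. Since $B(x,2^{-i})\subset Q_i(x)\subset B(x,3\sqrt k\,2^{-i})$, the set where the density is positive equals
$$
E_+=\Big\{x\in A:\ \limsup_{i\to\infty}2^{in}\Hd^n_\infty(f(A\cap Q_i(x)))>0\Big\}.
$$
Each term of the sequence is a step function of $x$, so $E_+$ is measurable. A maximal disjoint family of sets $K\subset E_+$ as in (B) is countable, since they have positive measure. The rest of $E_+$ is null, for otherwise it could serve as $E$ in Theorem~\ref{main}.
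\end{remark}

\section{Comparing the proofs}
\label{compare}

The earlier proofs and ours all show that if only $j<n$ independent gradients are available, then the image of a small ball can be covered by $M^j$ sets of diameter $O(r/M)$. This count comes from \cite[Lemma~2.7]{HM}, and we use it in the linear form found in \cite[Proposition~3.7]{EH}. The construction of $G$ from Lemma~\ref{fed}, and the deduction of (A), (C) and (D) from (B), follow \cite{HM,HZ}. The simplification lies in the way the diameter bound is reached.

In \cite{HZ}, the set $f(A)$ is embedded in $\ell^\infty$ and all of the infinitely many components of $f$ are approximated by $C^1$ functions. A preliminary diffeomorphism straightens $j$ of them, and the density is transferred to the new coordinates. A good slice is then selected in each of $M^j$ columns, and its image is estimated by a separate oscillation inequality, \cite[Proposition~2.3]{HM}. None of these steps occurs in the proof of Lemma~\ref{key}.

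The shortest earlier route known to us combines \cite[Lemma~3.4 and Proposition~3.7]{EH} with \cite[Lemma~3.1]{HZ}. After $f$ is extended to a map into $\ell^\infty$, it rests on Kirchheim's theorem \cite{Kir}: for almost every $x$ there is a seminorm $\sigma_x$ with
$$
d(f(a),f(b))=\sigma_x(b-a)+o(|a-x|+|b-x|).
$$
It also needs the identification of $\sigma_x$ in terms of the gradients of the components of $f$. Inequality \eqref{flat} is a crude one-sided substitute for both results. It is easy to prove because no limit of difference quotients of $d(f(\cdot),f(\cdot))$ has to be constructed or identified, and $P(x)$ has the right rank by definition. Countable dense sets of points or directions are not needed either. The null set in \eqref{grad} depends on $p$, but it disappears on integration, while $x$ and $r$ are chosen from $P$ alone. This is what allows us to choose $p=f(a)$ last. Metric differentiability does, of course, give more than Theorem~\ref{main}; see the finer factorization theorem and the co-area formula in \cite{EGH}.

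Two devices used here are familiar in other settings. The study of a metric space valued map through its compositions with distance functions goes back to Ambrosio \cite{Amb} and Reshetnyak \cite{Res}. A maximal family of functions that is independent on a set of positive measure is the standard way to produce charts in Cheeger's differentiation theory \cite{Che}; see the exposition of Kleiner and Mackay \cite{KM}, and see \cite{Kei,Sch} for charts made of distance functions.

\end{document}
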